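# Balmer-type classification in the bounded derived category characterizes complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the lattice of thick subcategories of $D^b(R)$ is distributive if and only if the commutative noetherian ring $R$ is locally a complete intersection. For every other ring, therefore, no spectrum classifies the thick subcategories by Thomason subsets. This answers a question of Gratz and Stevenson for commutative noetherian rings. For the spectrum of $D^b(R)$ defined by Matsui and Takahashi, we remove the complete intersection hypothesis from their main theorem, compute the dimension for every local ring, and decide when the parameter set consists of the Thomason subsets. We also prove analogues for singularity categories.

## 1. Introduction

Throughout, $R$ is a commutative noetherian ring, and $\operatorname{Th}\mathcal T$ is the lattice of thick subcategories of a triangulated category $\mathcal T$.

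Following Balmer [Ba], Matsui and Takahashi [MT] attach a support theory to any set $\operatorname{Esp}\mathcal T\subseteq\operatorname{Th}\mathcal T$ of "primes". Put
$$\operatorname{Spp}\mathcal X=\{\mathcal P\in\operatorname{Esp}\mathcal T:\mathcal X\not\subseteq\mathcal P\}.$$
The supports of objects form a basis of closed sets. A thick subcategory is *radical* if it is an intersection of primes. The map $\operatorname{Spp}$ is an order isomorphism from the radical thick subcategories to $\operatorname{Param}\mathcal T=\{\operatorname{Spp}\mathcal X:\mathcal X\in\operatorname{Th}\mathcal T\}$. They ask whether $\operatorname{Param}\mathcal T$ is the set of *Thomason subsets*, the unions of closed sets with quasi-compact complement.

They study the following choices, which we call the *standard primes*.

- In $D^b(R)$, $\mathcal P$ is prime if the set of ideals $I$ whose Koszul complex $K(I)$ is not in $\mathcal P$ has a unique maximal element $\mathfrak s(\mathcal P)$. Put $\mathbb X=\operatorname{Spec}R$.
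- In $D_{sg}(R)$, use instead the ideals $I$ with $V(I)\subseteq\operatorname{Sing}R$ and $R/I\notin\mathcal P$. Put $\mathbb X=\operatorname{Sing}R$.

Let $\mathcal S(\mathfrak p)$ consist of the objects vanishing at $\mathfrak p$. Consider these conditions:

(i) $\dim\operatorname{Esp}\mathcal T=\dim\mathbb X$;

(ii) $\operatorname{Esp}\mathcal T$ and $\mathbb X$ are homeomorphic;

(iii) $\mathfrak s$ and $\mathcal S$ are mutually inverse homeomorphisms;

(iv) the radical thick subcategories are the *tame* ones, those defined by a support condition in $\mathbb X$.

The main theorem of [MT] proves (i)–(iv), and answers the question positively, for perfect complexes. For $D^b(R)$ and $D_{sg}(R)$ it assumes that $R$ is a **local complete intersection**. Each condition is then equivalent to $R$ being regular (for $D^b(R)$, if $\dim R>0$) or a hypersurface (for $D_{sg}(R)$, if $R$ is excellent). Section 4 of [MT] also treats $D_{sg}(R)$ for Gorenstein local rings with closed singular locus and a complex of finite positive complexity.

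### Best previous results

Stevenson [St] classified the thick subcategories of $D^b(R)$ when $R$ is a regular ring modulo a regular sequence; see also Liu–Pollitz [LP]. In that case the lattice is distributive.

Pollitz [Po] proved that a local ring is a complete intersection if and only if every nonzero object of $D^b(R)$ builds a nonzero perfect complex. Matsui [Ma] and Kato–Takahashi [KT] gave related characterizations. These results do not exclude a classification by some larger space when $R$ is not a complete intersection.

The obstruction to such a classification is non-distributivity. Gratz and Stevenson [GS2, §8] observe, using Elagin–Lunts [EL], that it occurs for $k[x,y]/(x,y)^2$. They ask for which local finite dimensional algebras $\operatorname{Th}D^b$ is distributive. They also ask for which rings this follows from distributivity for perfect complexes, which is automatic for commutative rings.

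### New results

**Theorem A.** *For every commutative noetherian ring $R$ the following are equivalent.*

1. *$R$ is locally a complete intersection.*
2. *$\operatorname{Th}D^b(R)$ is distributive.*
3. *For some choice of $\operatorname{Esp}D^b(R)$, every thick subcategory is radical and $\operatorname{Param}D^b(R)$ is closed under pairwise intersections.*

*If these conditions fail, there is an exact triangle $X_2\to X_3\to X_1\to\Sigma X_2$ of nonzero complexes with finite length homology such that $\operatorname{thick}X_i\cap\operatorname{thick}X_j=0$ for $i\ne j$.*

The main implication is (2)⇒(1), a converse to Stevenson's theorem. It needs no assumption on the characteristic or the residue fields. The Thomason subsets of any space form a distributive lattice, as do the specialization-closed subsets. So neither can classify the thick subcategories of $D^b(R)$ unless $R$ is locally a complete intersection.

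In the next theorem, regular rings count as hypersurfaces.

**Theorem B.** *Let $R$ be any noetherian local ring, and use the standard primes of $D^b(R)$.*

1. *The dimension of the spectrum is*
$$\dim\operatorname{Esp}D^b(R)=\begin{cases}\dim R+\max_{\mathfrak p\in\operatorname{Min}R}\#(\operatorname{Sing}R\setminus\{\mathfrak p\})&\text{if $R$ is a hypersurface,}\\ 0&\text{if $R$ is an artinian complete intersection,}\\ \infty&\text{otherwise.}\end{cases}$$
2. *Each of (i)–(iv) holds if and only if $R$ is regular or an artinian complete intersection.*
3. *$\operatorname{Param}D^b(R)$ is the set of Thomason subsets if and only if $R$ is regular, an artinian complete intersection, or a one-dimensional hypersurface with a unique minimal prime.*

**Theorem C.** *Let $R$ be local with $\widehat R\cong S/(x)$, where $S$ is local and $x\in\mathfrak m_S^2$ is a nonzerodivisor. (Every singular complete intersection has this form.)*

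1. *$\operatorname{Th}D_{sg}(R)$ is distributive if and only if $R$ is a complete intersection.*
2. *If $R$ is not a hypersurface, the standard spectrum of $D_{sg}(R)$ has infinite dimension, and (i)–(iv) all fail.*

Some hypothesis is needed in Theorem C, since the singularity category of $k[x,y]/(x,y)^2$ has only two thick subcategories.

## 2. The Ext algebra

In Sections 2–4, $(R,\mathfrak m,k)$ is local and **not** a complete intersection, $p=\operatorname{char}k$, and $U=\operatorname{Ext}_R(k,k)$. Modules and subspaces are graded, elements are homogeneous, and $\otimes=\otimes_k$. All classes of modules are closed under degree shifts. A class is *wide* if it is closed under kernels, cokernels and extensions.

The main implication of Theorem A will follow from this statement.

**Proposition 2.1.** *There are an exact sequence $0\to M_1\to M_3\to M_2\to0$ of nonzero left $U$-modules and wide classes $\mathcal W_1,\mathcal W_2,\mathcal W_3$ such that:*

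1. *each $M_i$ has a resolution of length one by finitely generated free modules;*
2. *$\mathcal W_i$ contains all direct sums of shifts of $M_i$;*
3. *$\mathcal W_i\cap\mathcal W_j=0$ for $i\neq j$;*
4. *every nonzero element of $\pi^2$ acts injectively on each $M_i$.*

Here $\pi=\bigoplus_{n\ge1}\pi^n$ is the homotopy Lie algebra of $R$. Its enveloping algebra is $U$, and the Poincaré–Birkhoff–Witt (PBW) theorem holds [Av, §10]. By Halperin's theorem [Ha], $\pi^n\ne0$ for all $n\geq1$.

Call $\alpha\in\pi$ *Engel* if $\operatorname{ad}\alpha$ is locally nilpotent on $\pi$. The next lemma belongs to the depth theory of [FHJLT, FHT]. We include a proof valid in all characteristics.

**Lemma 2.2.** *For all large even $n$, no nonzero element of $\pi^n$ is Engel.*

*Proof.* Let $U^*$ be the graded dual of $U$, a right module. For an ideal $\mathfrak g$ of $\pi$ put
$$d(\mathfrak g)=\inf\{i:\operatorname{Tor}^{U\mathfrak g}_i(U^*,k)\ne0\}.$$

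We first show $d(\pi)<\infty$. Let $J$ be an injective resolution of $k$, and put $\mathcal E=\operatorname{Hom}_R(J,J)$ and $N=\operatorname{Hom}_R(K(\mathfrak m),J)$. Since $K(\mathfrak m)\in\operatorname{thick}k$, the dg $\mathcal E$-module $N$ is perfect. Its homology is nonzero and finite dimensional. Writing $\vee$ for Matlis duality, we get
$$\mathcal E^\vee\otimes^{\mathbf L}_{\mathcal E}N\simeq\operatorname{RHom}_{\mathcal E}(N,\mathcal E)^\vee\ne0 .$$
The Eilenberg–Moore spectral sequence gives $\operatorname{Tor}^U(U^*,H(N))\neq0$. Hence $\operatorname{Tor}^U(U^*,k)\ne0$.

For ideals $\mathfrak h\subseteq\mathfrak g$, the Hochschild–Serre spectral sequence gives $d(\mathfrak h)\le d(\mathfrak g)$. So $d(\pi^{\ge n})$ is finite and eventually constant.

Let $0\ne\alpha\in\pi^n$ be Engel, with $n$ even. Put $\mathfrak h=\pi^{>n}$ and $\mathfrak g=k\alpha\oplus\mathfrak h$. It suffices to show $d(\mathfrak g)>d(\mathfrak h)$.

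Over $U\mathfrak g$, the module $U^*$ is a sum of shifts of $(U\mathfrak g)^*=(U\mathfrak h)^*\otimes k[\alpha]^*$. The bar complex shows that $\alpha$ acts on
$$\operatorname{Tor}^{U\mathfrak h}_i((U\mathfrak g)^*,k)=\operatorname{Tor}_i^{U\mathfrak h}((U\mathfrak h)^*,k)\otimes k[\alpha]^*$$
as $D\otimes1+1\otimes s$. Here $s$ is the surjection dual to multiplication by $\alpha$, and $D$ is induced by $\operatorname{ad}\alpha$. The operator $\operatorname{ad}\alpha$ is locally nilpotent on $U\mathfrak h$ by hypothesis, and on $(U\mathfrak h)^*$ for degree reasons. So $D$ is locally nilpotent, and $\alpha$ acts surjectively.

The Hochschild–Serre spectral sequence now embeds $\operatorname{Tor}_i^{U\mathfrak g}(U^*,k)$ in a degree shift of $\operatorname{Tor}_{i-1}^{U\mathfrak h}(U^*,k)$. Thus $d(\mathfrak g)>d(\mathfrak h)$. ∎

Let $P\supseteq\pi$ be the space of primitive elements of the Hopf algebra $U$. A *restricted subalgebra* $\mathfrak t\subseteq P$ is a subspace closed under brackets, under squares of odd elements and, if $p>0$, under $p$-th powers of even elements. Let $u(\mathfrak t)\subseteq U$ be the algebra it generates, so that $u(P)=U$.

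We use the restricted PBW theorem [MM, §§5–6]. Fix any ordered basis of $\mathfrak t$. Consider the ordered monomials in which odd elements have exponent at most $1$ and, if $p>0$, even elements have exponent less than $p$. They form a basis of $u(\mathfrak t)$. Those of length at most $n$ span all products of at most $n$ elements of $\mathfrak t$. In particular, $U$ is free over $u(\mathfrak t)$ on both sides.

For even $a\in P$, the Leibniz rule shows that
$$\mathfrak t_a=\{x\in P:(\operatorname{ad}a)^nx=0\text{ for some }n\}$$
is a restricted subalgebra.

An algebra $A$ generated by commuting even primitive elements acts diagonally on tensor products of $A$-modules. We will use the following fact repeatedly:

> **(∗)** If $h\in A$ acts injectively on one factor of a tensor product, it acts injectively on the product.

To see this, look at the component of lowest degree in the other factor.

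For a graded space $V$, let $V_n\subseteq V^{\otimes n}$ be the image of symmetrization with Koszul signs.

**Lemma 2.3.** *Let $\mathfrak t\subseteq\mathfrak r$ be restricted subalgebras, $T=u(\mathfrak t)$, and $V=\mathfrak r/\mathfrak t$. Let $A$ be generated by commuting even elements of $\mathfrak t$, acting on $V$ by brackets. For a $T$-module $W$, let $F_n\subseteq u(\mathfrak r)\otimes_TW$ be spanned by the elements $x_1\cdots x_j\otimes w$ with $j\le n$ and $x_i\in\mathfrak r$. Then $F_0=W$, and $F_n/F_{n-1}\cong V_n\otimes W$ as $A$-modules, naturally in $W$.*

*Proof.* Multiplication gives a surjection $V^{\otimes n}\otimes W\to F_n/F_{n-1}$. It is $A$-linear by the Leibniz rule. This map and symmetrization are both invariant under signed permutations. Both kill the monomials that violate the PBW exponent bounds, and both are injective on the span of the remaining ordered monomials. So they have the same kernel. ∎

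## 3. Two-step modules

For a class $\mathcal B$ in an abelian category, let $\operatorname{Filt}\mathcal B$ consist of the objects with a finite filtration whose factors lie in $\mathcal B$. The next lemma is a form of Ringel's simplification [Ri].

**Lemma 3.1.** *If $\mathcal B$ contains the kernels and cokernels of all morphisms between its objects, then $\operatorname{Filt}\mathcal B$ is wide.*

*Proof.* Let $f:M\to N$ be a morphism in $\operatorname{Filt}\mathcal B$.

Suppose first that $M\in\mathcal B$. We show $\ker f\in\mathcal B$ and $\operatorname{coker}f\in\operatorname{Filt}\mathcal B$ by induction on the filtration length of $N$. Choose a shorter $N'\subset N$ with $N/N'\in\mathcal B$, and put $M'=\ker(M\to N/N')\in\mathcal B$. Then $\ker f=\ker(M'\to N')$, and $\operatorname{coker}f$ is an extension of $\operatorname{coker}(M\to N/N')$ by $\operatorname{coker}(M'\to N')$.

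In general, choose $M'\subseteq M$ in $\mathcal B$ with $M/M'$ shorter. Apply the first case to $M'\to N$, and induction to $M/M'\to N/f(M')$. ∎

Fix $T=u(\mathfrak t)$ and $T'=u(\mathfrak t')$, together with elements $\zeta\in T$ and $\zeta'\in T'$ of positive even degree. Call a $T$-module $W$ *admissible* if:

- $\zeta$ acts locally nilpotently on $W$;
- $\zeta$ acts injectively on $(U\otimes_TW)/W$;
- $\zeta'$ acts injectively on $U\otimes_TW$.

Define admissible $T'$-modules by exchanging $(T,\zeta)$ and $(T',\zeta')$. A *two-step module* is a $U$-module $M$ with an exact sequence
$$0\to M'=U\otimes_{T'}W'\to M\to U\otimes_TW\to0$$
whose *layers* $W,W'$ are admissible. It has a connecting map
$$\partial_M:W\to M'[\zeta^{-1}]/M',\qquad w\mapsto\zeta^{-N}(\zeta^N\tilde w)\quad(N\gg0).$$
Here $\tilde w\in M$ lifts $w$, and $M'$ is localized as a $k[\zeta]$-module.

Suppose $\delta=[\zeta,-]$ is locally nilpotent on $T$. Let $e\in M$ satisfy $\zeta e\in M'$, and let $\bar e\in W$ be its image. The identity $\zeta^Nt=\sum_{j<N}\zeta^{N-1-j}\delta^j(t)\zeta+\delta^N(t)$ gives
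$$\partial_M(t\bar e)=\sum_{j\ge0}\zeta^{-j-1}\big(\delta^j(t)\,\zeta e\big)\qquad(t\in T).\tag{3.1}$$

**Lemma 3.2.** *A $U$-linear map $f$ between two-step modules induces maps on both layers, compatible with $\partial$. If both vanish, then $f=0$. If their kernels and cokernels are admissible, then $\ker f$ and $\operatorname{coker}f$ are two-step modules with these as layers.*

*Proof.* For admissible $W$ and $W'$, there is no nonzero map between $U\otimes_TW$ and $U\otimes_{T'}W'$ in either direction. Indeed, the source is generated by torsion for an element that acts injectively on the target.

So $f$ induces maps on the submodules and on the quotients, and $f=0$ if these vanish. They preserve the layers, because the layers are the $\zeta'$-power and $\zeta$-power torsion parts. Hence they are induced from maps on the layers.

Induction is exact. Under the last hypothesis, the connecting map in the snake lemma vanishes by the first paragraph. ∎

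## 4. Proof of Proposition 2.1

We will choose nonzerodivisors $\zeta,\zeta'$ of $U$ lying in $U(\pi^{\ge3})$. We will then construct classes $\mathcal B_1,\mathcal B_2,\mathcal B_3$ of two-step modules, closed under kernels, cokernels and direct sums, with
$$\operatorname{Hom}(\mathcal B_2,\mathcal B_1)=\operatorname{Hom}(\mathcal B_2,\mathcal B_3)=\operatorname{Hom}(\mathcal B_3,\mathcal B_1)=0.\tag{4.1}$$
Finally, we will give an exact sequence $0\to M_1\to M_3\to M_2\to0$ with $0\neq M_i\in\mathcal B_i$, where each $M_i$ is a finite iterated extension of shifts of $U/U\zeta$ and $U/U\zeta'$.

This suffices. Put $\mathcal W_i=\operatorname{Filt}\mathcal B_i$. These classes are wide by Lemma 3.1, and (4.1) gives (3). The horseshoe lemma gives (1). For $0\neq z\in\pi^2$, PBW shows that modules induced from $U(\pi^{\ge3})$ are free over $k[z]$, which gives (4).

Choose $m\ge2$ such that Lemma 2.2 applies in all even degrees $\ge2m$. Choose nonzero $\alpha\in\pi^{2m}$ and $\eta\in\pi^{2m+2}$. Let $q$ range over $1,p,p^2,\dots$, with only $q=1$ if $p=0$.

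### Case I: $\eta^q\notin\mathfrak t_\alpha$ and $\alpha^q\notin\mathfrak t_\eta$ for all $q$

This case is modelled on the cones of $x,y,xy$ over a free algebra in [EL, GS2]. Take $\zeta=\alpha$, $\zeta'=\eta$, $\mathfrak t=\mathfrak t_\alpha$ and $\mathfrak t'=\mathfrak t_\eta$.

Every $\alpha$-power torsion $T$-module $W$ is admissible. Indeed, $\alpha$ acts injectively on $P/\mathfrak t$, so it acts injectively on $(U\otimes_TW)/W$ by Lemma 2.3 and (∗). The $\eta^q$ are linearly independent modulo $\mathfrak t$, so $U\otimes_TW$ is free over $k[\eta]$ by PBW. Symmetrically, every $\eta$-power torsion $T'$-module is admissible.

Let $\mathfrak a$ and $\mathfrak a'$ be spanned by the $\alpha^q$ and the $\eta^q$ respectively, and put $\mathfrak c=\mathfrak t\cap\mathfrak t'$. Choose vector space decompositions
$$\mathfrak t=\mathfrak a\oplus\mathfrak x\oplus\mathfrak c,\qquad\mathfrak t'=\mathfrak y\oplus\mathfrak c\oplus\mathfrak a',\qquad P=\mathfrak a\oplus\mathfrak z\oplus\mathfrak t',\qquad\mathfrak x\subseteq\mathfrak z.$$
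Let $\mathsf X\subseteq\mathsf Z$, $\mathsf Y$ and $\mathsf C$ be the spans of the PBW monomials in compatible ordered bases of $\mathfrak x\subseteq\mathfrak z$, $\mathfrak y$ and $\mathfrak c$. Multiplication gives
$$T=k[\alpha]\otimes\mathsf X\otimes\mathsf C=\mathsf X\otimes\mathsf C\otimes k[\alpha],\qquad T'=\mathsf Y\otimes\mathsf C\otimes k[\eta],\qquad U=k[\alpha]\otimes\mathsf Z\otimes T'.$$
For a two-step module $M$ we therefore have $M'[\alpha^{-1}]/M'=\bigoplus_{i>0}\alpha^{-i}\otimes\mathsf Z\otimes W'$. Let
$$\rho_M:W\to\mathsf Z\otimes W'$$
be the coefficient of $\alpha^{-1}$ in $\partial_M$. It is natural in $M$.

Let $\mathcal B_1$ consist of the two-step modules with $W=0$, and $\mathcal B_2$ of those with $W'=0$. Let $\mathcal B_3$ consist of those having a subspace $W_0\subseteq W'$ such that

- $\rho_M$ maps $W$ bijectively onto $\mathsf X\otimes W_0$, and
- multiplication $\mathsf Y\otimes W_0\to W'$ is bijective.

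By naturality of $\rho$, a morphism in $\mathcal B_3$ restricts to a linear map $f_0$ between the subspaces $W_0$. Its maps on the two layers are identified with $\mathsf X\otimes f_0$ and $\mathsf Y\otimes f_0$. By Lemma 3.2, its kernel and cokernel lie in $\mathcal B_3$, with subspaces $\ker f_0$ and $\operatorname{coker}f_0$. The other closure properties are immediate.

A map from $\mathcal B_2$ to $\mathcal B_3$ vanishes on $W$, because $\rho$ is injective on the target. A map from $\mathcal B_3$ to $\mathcal B_1$ kills $W_0$, hence $W'$. A map from $\mathcal B_2$ to $\mathcal B_1$ vanishes on both layers. So (4.1) follows from Lemma 3.2.

Consider the sequence
$$0\to M_1=U/U\eta\xrightarrow{\ \cdot\alpha\ }M_3=U/U\eta\alpha\to M_2=U/U\alpha\to0.$$
It remains to show $M_3\in\mathcal B_3$. Its layers are $W=T/T\alpha\cong\mathsf{XC}$ and $W'=T'/T'\eta\cong\mathsf{YC}$. Take $W_0=\mathsf C$.

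Let $c_j:T=\bigoplus_i\alpha^i\mathsf{XC}\to\mathsf{XC}$ be the coefficient of $\alpha^j$. By (3.1),
$$\rho(t)=t+\sum_{j\ge1}c_j(\delta^jt)\qquad(t\in\mathsf{XC}).$$
The derivation $\delta$ does not increase PBW length, and $c_j$ lowers it for $j\geq1$. So $\rho$ maps $W$ bijectively onto $\mathsf X\otimes\mathsf C$. This completes Case I.

### Case II: the hypothesis of Case I fails

**Step 1: a commuting pair.** If $p>0$, then $(\operatorname{ad}\alpha)^q=\operatorname{ad}(\alpha^q)$, and likewise for $\eta$. So $a=\alpha^q$ and $b=\eta^q$ commute for large $q$.

If $p=0$ and $\eta\in\mathfrak t_\alpha$, take $a=\alpha$ and let $b$ be the last nonzero $(\operatorname{ad}\alpha)^j\eta$. If instead $\alpha\in\mathfrak t_\eta$, exchange $\alpha$ and $\eta$.

In every case $a,b$ are commuting even primitive elements, and $A=k[a,b]$ is a polynomial ring by PBW. Neither $\operatorname{ad}a$ nor $\operatorname{ad}b$ is locally nilpotent on $P$, by Lemma 2.2. The ratio $|a|:|b|$ is $m:(m+1+jm)$ or $(m+1):(m+j(m+1))$ for some $j\geq0$. Thus $|a|:|b|=s:r$ with coprime $r,s\ge2$.

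Call $g\in A$ of positive degree *cuspidal* if neither $a$ nor $b$ divides it. Over $\bar k$, such a $g$ is, up to a scalar, a product of factors $a^r-\mu b^s$ with $\mu\neq0$. Each factor defines an irreducible curve whose only singular point is the origin.

**Lemma 4.1.** *If $N$ is an $A$-module with zero socle and $g$ is cuspidal, then $N\otimes A/g$ is torsion-free over $A$.*

*Proof.* We may assume that $k=\bar k$ and that $N$ is finitely generated. By (∗) we may replace $N$ by its torsion submodule, which is zero or Cohen–Macaulay of dimension one.

The associated primes of $N\otimes A/g$ over $A\otimes A$ then correspond to products $D\times C$. Here $D$ is an irreducible curve through the origin and $C$ is a component of $\{g=0\}$. We must show that $D+C$ is dense in the plane.

If it is not, its closure is an irreducible curve containing every translate $d+C$ with $d\in D$. So $d+C=C$ for all $d\in D$. Translation by $d$ must then fix the unique singular point of $C$, giving $D=\{0\}$, a contradiction. ∎

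Take the coprime cuspidal elements
$$\zeta=a^r-b^s,\qquad\zeta'=a^{2r}-a^rb^s+b^{2s}.$$
Put $\mathfrak t=\mathfrak t'=\mathfrak t_a\cap\mathfrak t_b$ and $V=P/\mathfrak t$. The $A$-module $V$ has zero socle. Lemmas 2.3 and 4.1, together with (∗), give:

> **(†)** Let $W$ be a $T$-module that is a directed union of $A$-submodules, each finitely filtered by shifts of $A/\zeta$. Then $W$ is admissible for $(T,\zeta)$. The same holds with $\zeta'$ in place of $\zeta$.

**Step 2: a linking element.** We claim that $V_1$ or $V_2$ contains an element with zero annihilator.

The module $V$ has an associated prime not containing $a$, and one not containing $b$. If $0$ is associated, the claim holds for $V_1=V$. If $V\supseteq A/g$ with $g$ cuspidal, then $V_2$ meets $A/g\otimes A/g$ nontrivially, and this module is torsion-free by Lemma 4.1. Otherwise $V\supseteq A/a\oplus A/b$, and $V_2$ contains a copy of $A/a\otimes A/b\cong A$. This proves the claim.

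Fix such an element $\bar u\in V_n$. Lift it to $u\in U$, a linear combination of $n$-fold products of primitive elements. Let $L$ be the graded fraction field of $A$, regraded so that $1$ has degree $|u|$. It is an injective graded $A$-module, so there is an $A$-linear map $\lambda:V_n\to L$ with $\lambda(\bar u)=1$.

Apply Lemma 2.3 to $U=U\otimes_TT$. We get a map of $(A,T)$-bimodules $F_n\to V_n\otimes T\to L\otimes T$. We claim that it extends to a bimodule map
$$\Lambda:U\to L\otimes T.$$

The exact functor $N\mapsto N\otimes T$, from $A$-modules to $(A,T)$-bimodules, has an exact right adjoint $M\mapsto M^{\rm ad}$, in which $a,b$ act by commutators. So the successive obstructions to extending lie in $\operatorname{Ext}^1_A(V_j,L\otimes T^{\rm ad})$. The elements $a,b$ act locally nilpotently on $T^{\rm ad}$. Hence every nonzero homogeneous element of $A$ acts bijectively on $L\otimes T^{\rm ad}$. This module is therefore injective, and the obstructions vanish.

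Now apply Lemma 2.3 to $A\subseteq T$, where $a,b$ act locally nilpotently by brackets. It yields a well-ordered basis $(t_\nu)$ of $T$ as a right $A$-module, refining the length filtration, on which $\operatorname{ad}a$ and $\operatorname{ad}b$ are strictly triangular. We take each $t_\nu$ of length $j$ to be a combination of $j$-fold products of elements of $\mathfrak t$. With $T_{<\nu}=\bigoplus_{\mu<\nu}t_\mu A=\sum_{\mu<\nu}At_\mu$, we have
$$[A,t_\nu]\subseteq T_{<\nu},\qquad\Lambda(t_\nu u)\equiv\pm1\otimes t_\nu\pmod{L\otimes T_{<\nu}}.\tag{4.2}$$
For the congruence, move $t_\nu$ past $u$. This gives $\pm ut_\nu$ plus terms $u't'$, where $u'$ is again a combination of $n$-fold products of primitive elements and $t'$ has smaller length. Each $\Lambda(u't')$ lies in $L\otimes t'$.

**Step 3: three bricks.** For an $A$-module $W'$ put
$$\Phi(W')=(L\otimes W')[\zeta^{-1}]/(L\otimes W').$$
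This functor commutes with direct limits, and it is exact by (∗). Let $\mathcal R$ be the category of triples $(W,W',\varphi)$, where $W,W'$ are $A$-modules and $\varphi:W\to\Phi(W')$ is $A$-linear. It is abelian, with kernels and cokernels computed componentwise. Every object is the directed union of its noetherian subobjects.

The map $\Lambda$ induces natural maps $U\otimes_TW'\to L\otimes W'$. Composing with $\partial_M$ assigns to each two-step module $M$ a triple $\tau(M)\in\mathcal R$, functorially.

Put $\Gamma=A/\zeta\otimes A/\zeta'$, a bigraded ring, and let $x=a\otimes1$ and $y=1\otimes a$. For nonzero homogeneous $h\in A$, the element
$$h(a\otimes1-1\otimes a,\ b\otimes1-1\otimes b)$$
is a nonzerodivisor in $\Gamma$. This is Lemma 4.1 with $N=A/\zeta$ and $g=\zeta'(-a,-b)$.

The assignment $g\otimes h\mapsto g\cdot(1\otimes h)$ is an automorphism of $A\otimes A/\zeta'$. It identifies $(L\otimes A/\zeta')/\zeta$ with the localization of $\Gamma$ at these nonzerodivisors. We thus have an embedding
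$$\Gamma\hookrightarrow\Phi(A/\zeta'),\qquad g\otimes h\mapsto\zeta^{-1}g\cdot(1\otimes h).$$

Define $B_3\in\mathcal R$ as follows. Let $W$ be free over $A/\zeta$ on $e_1,e_2$, let $W'$ be free over $A/\zeta'$ on $e_1',e_2'$, and put
$$\varphi(e_1)=1\cdot e_1',\qquad\varphi(e_2)=x^2y\,e_1'+(x-y)e_2'.$$
The generators are given degrees making $\varphi$ homogeneous. The generators of index $1$ span a subobject $B_1$. Put $B_2=B_3/B_1$.

The triples $B_1$ and $B_2$ are given by the elements $1$ and $x-y$ of $\Gamma$. A morphism of any degree from the triple given by $g$ to the triple given by $g'$ is a pair $f\in A/\zeta$, $f'\in A/\zeta'$ with
$$(f\otimes1)g'=g(1\otimes f').$$
If $g=g'$, this forces $f=f'\in k$. So $B_1$ and $B_2$ are *bricks*: their endomorphisms of all degrees are scalars. If $\{g,g'\}=\{1,x-y\}$, comparing bidegrees gives $fa=0$ or $f'a=0$, and hence $f=f'=0$.

A splitting of $B_3\to B_2$ would give an equation
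$$x^2y+f\otimes1=(x-y)(1\otimes f').$$
This is impossible in bidegree $(2|a|,|a|)$.

So $B_3$ is a nonsplit extension of two bricks with no maps between them. It follows that there are no nonzero maps of any degree $B_2\to B_3$ or $B_3\to B_1$. It also follows that $B_3$ is a brick: an endomorphism restricts to a scalar on $B_1$, and after subtracting that scalar it factors through $B_2$.

**Step 4: the classes $\mathcal B_i$.** By Lemma 3.1, the objects finitely filtered by shifts of $B_i$ form a wide class $\mathcal F_i$ of noetherian objects. Let $\overline{\mathcal F}_i$ consist of the directed unions of subobjects in $\mathcal F_i$. It is closed under direct sums.

It is also closed under kernels and cokernels. Let $f:N=\bigcup N_l\to N'=\bigcup N'_j$ be a morphism. Its kernel is the union of the kernels on the $N_l$. Its cokernel is the union of the objects $N'_j/(N'_j\cap fN)$. Since $N_j'$ is noetherian, each of these is the image of a map $N'_j\to N'_{j'}/fN_l$, and so lies in $\mathcal F_i$.

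Moreover, $\overline{\mathcal F}_i$ contains every object with a continuous well-ordered ascending filtration by shifts of $B_i$. At a successor step $N\subset\widetilde N$, with $N=\bigcup N_l$, choose a noetherian $E\subseteq\widetilde N$ mapping onto $\widetilde N/N$. Then $\widetilde N=\bigcup(E+N_l)$, and $E+N_l\in\mathcal F_i$ once $N_l\supseteq E\cap N$. At limit steps the subobjects in $\mathcal F_i$ remain directed, because they are noetherian.

Let $\mathcal B_i$ consist of the two-step modules $M$ with $\tau(M)\in\overline{\mathcal F}_i$. It is closed under direct sums. For a morphism $f$ in $\mathcal B_i$, the kernels and cokernels on the layers are admissible by (†). By Lemma 3.2, $\ker f$ and $\operatorname{coker}f$ are two-step modules, with triples $\ker\tau(f)$ and $\operatorname{coker}\tau(f)$. So they lie in $\mathcal B_i$. The functor $\tau$ is faithful by Lemma 3.2, so Step 3 gives (4.1).

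**Step 5: the modules.** Let $M_3$ have generators $e_1,e_2,e_1',e_2'$ and relations
$$\zeta'e_1'=\zeta'e_2'=0,\qquad\zeta e_1=ue_1',\qquad\zeta e_2=a^2ua\,e_1'+(au-ua)e_2'.$$
Let $M_1$ be the submodule generated by $e_1,e_1'$, and put $M_2=M_3/M_1$.

The relation matrix is triangular, with the nonzerodivisors $\zeta,\zeta'$ on the diagonal. So each $M_i$ is an extension of a finite sum of shifts of $U/U\zeta$ by a finite sum of shifts of $U/U\zeta'$. Its layers are sums of shifts of $T/T\zeta$ and $T/T\zeta'$. They are admissible by (4.2) and (†).

Filter both layers by the $T_{<\nu}$. In formula (3.1) for $t=t_\nu$, the terms with $j\ge1$ have $\delta^j(t_\nu)\in T_{<\nu}$. By (4.2), $\Lambda(T_{<\nu}uA)\subseteq L\otimes T_{<\nu}$, and
$$\Lambda(t_\nu\,g\,u\,h)\equiv\pm\,g\cdot(1\otimes t_\nu h)\pmod{L\otimes T_{<\nu}}\qquad(g,h\in A).$$
So we obtain a continuous well-ordered filtration of $\tau(M_i)$ whose factors are isomorphic to shifts of $B_i$. Hence $M_i\in\mathcal B_i$. This completes Case II and the proof of Proposition 2.1. ∎

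## 5. Proofs of Theorems A and C(1)

### The triangle, and (2)⇒(1)

Suppose $R$ is not locally a complete intersection. The complete intersection property localizes [Av, §7.4], so it fails at some maximal ideal $\mathfrak m$. Localizing at $\mathfrak m$ does not change $\operatorname{thick}(R/\mathfrak m)$. We may therefore assume that $R$ is local.

The functor $H=\operatorname{Ext}_R(-,k)$, from $D^b(R)$ to left $U$-modules, is cohomological and kills no nonzero object. It restricts to an anti-equivalence between finite sums of shifts of $k$ and finitely generated free modules.

Take the sequence of Proposition 2.1. Choose resolutions $0\to F_i^1\to F_i^0\to M_i\to0$, using the horseshoe resolution for $i=3$. Their differentials are $H(\phi_i)$ for maps $\phi_i:Y_i^0\to Y_i^1$ between finite sums of shifts of $k$. These maps form a morphism between the split triangles $Y_2^j\to Y_3^j\to Y_1^j$, for $j=0,1$.

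Let $X_i$ be the fibre of $\phi_i$. Then $H(X_i)\cong M_i$. The $3\times3$ lemma gives an exact triangle $X_2\to X_3\to X_1\to\Sigma X_2$. (The third map supplied by that lemma must be $\phi_2$, since $Y^1_2\to Y^1_3$ is a split monomorphism.)

Since $\mathcal W_i$ is wide, $\{X:H(X)\in\mathcal W_i\}$ is a thick subcategory, and it contains $X_i$. These three subcategories have pairwise zero intersection. So $\operatorname{thick}X_3$ is nonzero and lies in the join of $\operatorname{thick}X_1$ and $\operatorname{thick}X_2$, but meets each of them in $0$. The lattice is not distributive. ∎

### (1)⇒(2)

We reduce to the known classification, using Krause's notion of commuting thick subcategories [Kr]. Write $X/\!\!/s$ for the cone of a central operator $s:\Sigma^{-|s|}X\to X$.

First let $R$ be a complete local complete intersection. The ring $R[\chi_1,\dots,\chi_c]$ of cohomology operators acts centrally on $D^b(R)$. The classification of [St], in the form given in [LP], says that $X\in\operatorname{thick}Y$ if every operator killing $\mathrm{id}_Y$ is nilpotent on $X$.

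Let $s_1,\dots,s_n$ generate the annihilator of $\mathrm{id}_Y$. Any map $X\to Y$ factors through $X/\!\!/s_1/\!\!/\cdots/\!\!/s_n$. Therefore:

> **(‡)** Every map $X\to Y$ factors through an object of $\operatorname{thick}X\cap\operatorname{thick}Y$.

Completion is an equivalence on complexes with finite length homology. So (‡) holds for such complexes over every local complete intersection.

Now let $R$ be locally a complete intersection, and let $\mathcal X,\mathcal Y$ be thick. Write $[X,Y]$ for graded morphisms in $\overline{\mathcal T}=D^b(R)/(\mathcal X\cap\mathcal Y)$. We claim that $[X,Y]=0$ for $X\in\mathcal X$ and $Y\in\mathcal Y$.

Suppose not. Choose an ideal $\mathfrak p$ maximal such that $[X,Y]\ne0$ for some such pair supported in $V(\mathfrak p)$.

Let $X\in\mathcal X$ and $Y\in\mathcal Y$ be any objects supported in $V(\mathfrak p)$, and let $r\notin\mathfrak p$. By maximality, $[X/\!\!/r,Y/\!\!/r]=0$. So $r$ acts bijectively on $[X/\!\!/r,Y]$, which is killed by $r^2$ and hence vanishes. Thus $r$ acts bijectively on $[X,Y]$. Elements of $\mathfrak p$ act nilpotently, so $\mathfrak p$ is prime.

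Let $h:X\to Y$ be a map in $D^b(R)$ between such objects. By (‡), $h_{\mathfrak p}$ factors through some $Z\in\operatorname{thick}X_{\mathfrak p}\cap\operatorname{thick}Y_{\mathfrak p}$.

Morphisms in $D^b(R)$ localize. So the essential image of $\operatorname{thick}X$ is a full triangulated subcategory of $\operatorname{thick}X_{\mathfrak p}$, dense up to summands, and it contains $Z\oplus\Sigma Z$. The same holds for $Y$. Choose $X'\in\operatorname{thick}X$ and $Y'\in\operatorname{thick}Y$ localizing to $Z\oplus\Sigma Z$. Clearing denominators gives maps $f:X'\to Y'$ and $g:Y'\to X'$, and elements $r,r'\notin\mathfrak p$, such that $gf=r$ and $r'h$ factors through $X'$.

In $\overline{\mathcal T}$ we can write $f=rf_1$. The cones of $1-gf_1$ and $1-f_1g$ are both isomorphic to the cone of $\left(\begin{smallmatrix}1&g\\f_1&1\end{smallmatrix}\right)$. So they lie in the images of both $\mathcal X$ and $\mathcal Y$, and vanish. Hence $1-gf_1$ is invertible. Since $r(1-gf_1)=0$, we get $r\cdot\mathrm{id}_{X'}=0$. Thus $rr'h=0$ in $\overline{\mathcal T}$, and so $h=0$ there.

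An arbitrary element of $[X,Y]$ is a roof $X\leftarrow X''\to\Sigma^nY$ with $X''\in\mathcal X$. The right-hand map factors through a Koszul object of $X''$ on large powers of generators of $\mathfrak p$. That object lies in $\mathcal X$ and is supported in $V(\mathfrak p)$, so the roof vanishes. This contradiction proves the claim.

Finally, let $\mathcal Z$ be a third thick subcategory, and put $\mathcal Q=(\mathcal X\cap\mathcal Y)\vee(\mathcal X\cap\mathcal Z)\subseteq\mathcal X$. Represent morphisms in $D^b(R)/\mathcal Q$ by roofs. The claim shows that there are no nonzero maps there from $\mathcal X$ to $\mathcal Y$ or to $\mathcal Z$, hence none to $\mathcal Y\vee\mathcal Z$. Therefore $\mathcal X\cap(\mathcal Y\vee\mathcal Z)=\mathcal Q$. ∎

### (2)⇔(3)

This is formal; compare [GS1]. The set $\operatorname{Param}$ is always closed under unions. Under (3), it is thus a distributive lattice isomorphic to $\operatorname{Th}D^b(R)$.

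Under (2), take as primes the proper $\mathcal P$ for which $\mathcal X\cap\mathcal Y\subseteq\mathcal P$ implies $\mathcal X\subseteq\mathcal P$ or $\mathcal Y\subseteq\mathcal P$. Then $\operatorname{Spp}\mathcal X\cap\operatorname{Spp}\mathcal Y=\operatorname{Spp}(\mathcal X\cap\mathcal Y)$. If $M\notin\mathcal X$, a thick subcategory maximal among those containing $\mathcal X$ and omitting $M$ is prime, by distributivity. So every $\mathcal X$ is radical. ∎

### Theorem C(1)

The lattice $\operatorname{Th}D_{sg}(R)$ is the interval of $\operatorname{Th}D^b(R)$ above the perfect complexes. So it is distributive if $R$ is a complete intersection.

Suppose $R$ is not one. The presentation $\widehat R=S/(x)$ provides a nonzero central element $z\in\pi^2$; see [Iy]. The cohomological functor $H_z=H(-)[z^{-1}]$ kills the perfect complexes. Put
$$\mathcal X_i=\{X:H_z(X)\in\mathcal W_i\}.$$
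These subcategories are thick, and any two of them intersect in $\ker H_z$.

The module $M_i[z^{-1}]$ is the cokernel of the telescope map on a direct sum of shifts of $M_i$, so it lies in $\mathcal W_i$. It is nonzero by Proposition 2.1(4). Thus $X_3$ lies in $\mathcal X_3\cap(\mathcal X_1\vee\mathcal X_2)$ but not in $\ker H_z$. Distributivity fails. ∎

## 6. The standard spectrum: Theorems B and C(2)

Let $(R,\mathfrak m,k)$ be local. The closure of a prime $\mathcal P$ consists of the primes contained in $\mathcal P$ [MT, §2]. So a chain of primes gives a chain of irreducible closed sets.

For $D^b(R)$, every irreducible closed set $Z$ has a generic point. Put $\mathcal P=\bigcup_{\mathcal Q\in Z}\mathcal Q$. By irreducibility, any finitely many objects of $\mathcal P$ lie in a single $\mathcal Q\in Z$, so $\mathcal P$ is thick. We have $K(I)\notin\mathcal P$ exactly when $I\subseteq\bigcap_{\mathcal Q\in Z}\mathfrak s(\mathcal Q)$, so $\mathcal P$ is prime. It lies in every basic closed set containing $Z$, so it is the generic point of $Z$. Hence $\dim\operatorname{Esp}D^b(R)$ is the supremum of the lengths of chains of primes.

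**Lemma 6.1.** *Suppose primes satisfy $\mathcal P_1\cap\mathcal P_2\subseteq\mathcal P_0$, while neither $\mathcal P_1$ nor $\mathcal P_2$ is contained in $\mathcal P_0$. Then $\operatorname{Param}$ is not the set of Thomason subsets.*

*Proof.* Thomason subsets are closed under pairwise intersections. If $\operatorname{Spp}\mathcal P_1\cap\operatorname{Spp}\mathcal P_2=\operatorname{Spp}\mathcal X$, then $\mathcal X\subseteq\mathcal P_1\cap\mathcal P_2\subseteq\mathcal P_0$. So $\mathcal P_0$ belongs to the left side but not to the right. ∎

Write $\widehat R=Q/I_0$, with $(Q,\mathfrak n)$ regular local and $I_0\subseteq\mathfrak n^2$ minimally generated by $c$ elements. Let $E$ be the Koszul complex on these elements. For $M\in D^b(R)$, let $\mathcal V(M)\subseteq\mathbb P^{c-1}_k$ be the support of the finitely generated $k[\chi_1,\dots,\chi_c]$-module $\operatorname{Ext}_E(\widehat M,k)$. We use the following results of Pollitz [Po, §3 and Theorem 5.2].

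- If $M\in\operatorname{thick}(N_1,\dots,N_l)$, then $\mathcal V(M)\subseteq\bigcup\mathcal V(N_i)$.
- $\mathcal V(k)=\mathbb P^{c-1}$ and $\mathcal V(K(\mathfrak m))=\mathcal V(R)$. The latter is empty exactly when $R$ is a complete intersection.
- For each form $g$ there is $C(g)\in\operatorname{thick}k$ with $\mathcal V(C(g))=\{g=0\}$.
- Over a complete intersection, $\operatorname{thick}N$ contains a perfect complex with the same support as $N$. By the Hopkins–Neeman theorem [Ne], it then contains all perfect complexes supported in $\operatorname{Supp}N$.

### Proof of Theorem B(1) and (3)

**Artinian complete intersections.** By the last fact, $0$ is the only prime. Both assertions follow.

**Rings with $c\ge2$ other than artinian complete intersections.** Choose pairwise non-associate irreducible forms $g_1,g_2,\ldots\in k[\chi_1,\chi_2]$. For $J\subseteq\mathbb N$ define $\mathcal P_J$ as follows.

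If $R$ is not a complete intersection, fix $v\in\mathcal V(R)$. We may assume $\chi_1\notin v$. Then $v$ contains at most one $g_j$, which we discard. Put $\mathcal P_J=\operatorname{thick}\{C(g_j):j\in J\}$. It does not contain $K(\mathfrak m)$.

If $R$ is a complete intersection, fix a prime $\mathfrak p\ne\mathfrak m$. Let $\mathcal P_J$ be generated by the $C(g_j)$ with $j\in J$ and the $K(I)$ with $I\not\subseteq\mathfrak p$. Its objects vanish at $\mathfrak p$.

In both cases, every thick subcategory between $\mathcal P_\emptyset$ and $\mathcal P_{\mathbb N}$ is prime. The supports $\mathcal V$ show that $C(g_j)\in\mathcal P_J$ exactly when $j\in J$. So there is an infinite chain of primes. Lemma 6.1 applies to $\mathcal P_{\{1\}}$, $\mathcal P_{\{2\}}$ and their intersection.

**Hypersurfaces.** Let $\underline{\operatorname{Supp}}\,M$ be the closed set of primes at which $M$ is not perfect. Suppose
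$$\operatorname{Supp}M\subseteq\operatorname{Supp}N\quad\text{and}\quad\underline{\operatorname{Supp}}\,M\subseteq\underline{\operatorname{Supp}}\,N.$$
By Takahashi's classification of the thick subcategories of $D_{sg}(R)$ by $\underline{\operatorname{Supp}}$ [Ta], we have $M\in\operatorname{thick}N\vee\operatorname{thick}R$. By distributivity, $M$ is built from $N$ and perfect complexes in $\operatorname{thick}M$. The latter lie in $\operatorname{thick}N$, so $M\in\operatorname{thick}N$.

Thus thick subcategories correspond to pairs $Z\subseteq W$ of specialization-closed sets with $Z\subseteq\operatorname{Sing}R$. Each pair is realized by the $K(\mathfrak q)$ with $\mathfrak q\in W$ and the $R/\mathfrak q$ with $\mathfrak q\in Z$.

Such a subcategory is prime exactly when $W=\{\mathfrak q:\mathfrak q\not\subseteq\mathfrak p\}$ for some $\mathfrak p$. So the primes are indexed by the pairs $(\mathfrak p,Z)$ with $\mathfrak p\notin Z$, and
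$$(\mathfrak p,Z)\subseteq(\mathfrak p',Z')\iff\mathfrak p\supseteq\mathfrak p'\text{ and }Z\subseteq Z'.$$
Each such $Z$ omits a minimal prime, which gives the upper bound in (1). To attain it, descend from $\mathfrak m$ to a minimal prime $\mathfrak p$ in $\dim R$ steps, with $Z=\emptyset$. Then enlarge $Z$ inside $\operatorname{Sing}R\setminus\{\mathfrak p\}$, each time adding a maximal element of what remains.

For (3), the regular case is in [MT], so let $R$ be singular of positive dimension. If $R$ has two nonmaximal primes, label them so that $\mathfrak q\not\subseteq\mathfrak p$. Then Lemma 6.1 applies to
$$\mathcal P_1=(\mathfrak p,\emptyset),\qquad\mathcal P_2=(\mathfrak q,\{\mathfrak m\}),\qquad\mathcal P_0=(\mathfrak q,\emptyset).$$
Otherwise $R$ is one-dimensional with a unique minimal prime. The spectrum is then the chain $0\subsetneq\operatorname{thick}K(\mathfrak m)\subsetneq\operatorname{thick}k$. Its four Thomason subsets are the supports of $0$, $K(\mathfrak m)$, $k$ and $R$. ∎

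### Proof of Theorem B(2)

Clearly (iii)⇒(ii)⇒(i). Under (iv) every prime is tame, hence of the form $\mathcal S(\mathfrak p)$, and so (i) holds. By part (1), condition (i) forces $R$ to be regular or an artinian complete intersection. All four conditions hold in the first case by [MT], and in the second case because $0$ is the only prime. ∎

### Proof of Theorem C(2)

We may assume that $S$ is complete. Write $S=Q/J_0$ with $J_0\subseteq\mathfrak n^2$, and lift $x$ to $f\in\mathfrak n^2$. Since $f$ is regular on $S$, minimal generators of $J_0$ together with $f$ minimally generate $I_0$.

Let $E'$ be the Koszul complex on the $c-1$ generators of $J_0$. Then $\widehat R\simeq S\otimes_{E'}E$, so
$$\operatorname{Ext}_E(\widehat R,k)\cong\operatorname{Ext}_{E'}(S,k).$$
The right side is finitely generated over a polynomial ring in $c-1$ variables. Comparing growth gives $\mathcal V(R)\neq\mathbb P^{c-1}$.

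If $R$ is not a hypersurface, then $c\geq2$. Choose infinitely many pairwise non-associate irreducible forms $g_j$ with $\{g_j=0\}\not\subseteq\mathcal V(R)$. The supports $\mathcal V$ show that the subcategories $\operatorname{thick}(C(g_1),\dots,C(g_n))$ of $D_{sg}(R)$ increase strictly and omit $k$. They are therefore primes, with $\mathfrak s=\mathfrak m$.

So the dimension is infinite, and (i)–(iii) fail. These primes are radical. They are not tame, since every nonzero tame subcategory contains $k$. So (iv) fails too. ∎
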